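# Long-time validity of small-on-large propagation in non-reciprocal spring-mass chains modulated by geometric nonlinearity

Claude

*Autonomous unpublished manuscript*

## Abstract

A large pump wave can modulate the stiffness felt by a small signal and so break reciprocity by purely mechanical means. Wallen and Haberman derived this small-on-large description for a geometrically nonlinear spring-mass chain. Their expansion is formal and requires a pump that is slow in both space and time. Here we prove the description and extend its range. An exact traveling pump exists for every admissible drive amplitude, wave number and frequency. Below buckling and at low modulation frequency, a pump of any wavelength keeps its shape for an exponentially long time. We bound the error of the effective linear chain for the signal. For long pump waves, the bound reaches times of the order of the inverse square of the signal amplitude. For sufficiently small signals, exponentially weak damping extends it to all times. The key step is an explicit bound on parametric growth in the effective chain, which requires no smallness of the modulation and has the optimal exponent.

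## I. Introduction

In a reciprocal medium, exchanging a source and a receiver leaves the transmitted signal unchanged. Media without this symmetry can route, isolate or convert waves according to their direction of travel [1].

A widely studied way of removing the symmetry is to make the stiffness vary as a traveling wave [2], as has been done with electromagnets [3] and with rotating cylinders in contact [4]. Wallen and Haberman [5] showed how a large deformation can produce such a modulation in the very degrees of freedom that carry the signal. Their multiple-scale analysis reduces a nonlinear chain to a linear one with modulated on-site stiffness, and the idea was later applied to continuous metamaterials [6]. The reduction assumes a pump of long wavelength and low frequency. It is supported by simulation, without an error estimate.

Two resonances make such an estimate difficult. Harmonics of the pump reach the pass band, and harmonics of the stiffness can amplify the signal parametrically. Wu and Yousefzadeh [7] mapped the second effect in finite chains, using computation and small-amplitude perturbation theory. The rigorous expansion of Nick [8] covers weak modulation of a linear medium over limited times. Gauckler, Hairer and Lubich [9] proved long-time conservation of action for small nonlinear waves whose speed varies slowly in time and is uniform in space. Exponential accuracy is also known for slow manifolds of finite-dimensional systems [10,11] and for linear adiabatic evolution [12–15], with explicit exponents in Ref. [14]. To our knowledge, none of this work controls a finite-amplitude traveling pump together with its signal, uniformly in the length of the chain.

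In this work, we obtain that control for the chain of Ref. [5]. We first dispense with the slowness assumption by proving that an exact pump always exists (Result 1). We then derive an explicit, non-asymptotic bound on parametric growth (Result 2). This leads to our main result, a long-time error bound for the fully nonlinear chain (Result 3). Finally, we show that the exponent of the growth bound is optimal (Result 4), and we evaluate that bound by hand for the example of Ref. [5].

## II. Theoretical Model

### A. Equation of Motion

We consider an infinite chain in which each mass is joined to its neighbors and, by two inclined springs, to vertically driven nodes. In the dimensionless variables of Ref. [5],

$$
\ddot U_n+2\gamma\dot U_n+(\mathsf DU)_n+F(U_n,\theta_n)=0,\qquad \theta_n=\xi_{\rm m}n-\Omega_{\rm m}T, \tag{1}
$$

where $(\mathsf DU)_n=2U_n-U_{n+1}-U_{n-1}$, $|\xi_{\rm m}|\le\pi$, $\Omega_{\rm m}>0$, and

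$$
F(U,\theta)=\kappa_a(U+\alpha)\Big(1-\frac{\lambda_a}{\Delta_a}\Big)+\kappa_b(U-\beta)\Big(1-\frac{\lambda_b}{\Delta_b}\Big). \tag{2}
$$

The spring lengths satisfy $\Delta_a^2=z_a^2+(\alpha+U)^2$ and $\Delta_b^2=z_b^2+(\beta-U)^2$, with node heights $z_a=1+Y(\theta-\xi_{\rm m})$ and $z_b=1+Y(\theta)$. The stiffnesses $\kappa_{a,b}$ and rest lengths $\lambda_{a,b}$ are positive. The drive $Y>-1$ may be any real-analytic, $2\pi$-periodic function, and $\gamma\ge0$ is an optional damping. Reference [5] has $Y=Y_0\cos\theta$ and $\gamma=0$.

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $\ell^2$ and supremum norms and for the associated operator norms. The derivatives $F_U$, $F_{UU}$ and $F_{UUU}$ are bounded for real arguments. Bounded initial data therefore give global solutions, and an initial difference in $\ell^2$ stays in $\ell^2$.

Given a pump profile $P(\theta)$, the effective linear chain is

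$$
\ddot S_n+2\gamma\dot S_n+(\mathsf DS)_n+K(\theta_n)S_n=0,\qquad K(\theta)=F_U(P(\theta),\theta). \tag{3}
$$

We denote its propagator, acting on $(S,\dot S)$, by $\Phi(T,T')$.

Let $P_n(T)$ be the solution of Eq. (1) that starts with the displacement and velocity of $P(\theta_n)$. Let $U_n(T)$ be a second solution whose initial data differ by $\delta x_0$, with $\delta\ge0$ and $\|x_0\|\le1$. As in the simulations of Ref. [5], the signal is the difference of the two solutions. The signal and the error of the small-on-large approximation are thus

$$
x=(U_n-P_n,\ \dot U_n-\dot P_n)_{n\in\mathbb Z},\qquad \mathcal E(T)=\|x(T)-\delta\,\Phi(T,0)x_0\|. \tag{4}
$$

### B. Pump Wave

A periodic profile gives an exact traveling solution $P(\theta_n)$ when

$$
\mathcal F(P):=\Omega_{\rm m}^2P''-2\gamma\Omega_{\rm m}P'+\mathsf DP+F(P,\theta)=0, \tag{5}
$$

where now $\mathsf DP=2P(\theta)-P(\theta+\xi_{\rm m})-P(\theta-\xi_{\rm m})$.

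**Arbitrary speed.** We solve Eq. (5) by the method of Lazer and Leach [16]. Write $F=\kappa U-G$, with $\kappa=\kappa_a+\kappa_b$. The function $G$ is bounded and tends to $g_0\pm g$ as $U\to\pm\infty$, where $g_0=\kappa_b\beta-\kappa_a\alpha$ and $g=\kappa_a\lambda_a+\kappa_b\lambda_b>0$. Equation (5) becomes $\mathcal MP=G(P,\theta)$, where $\mathcal M$ multiplies $e^{ij\theta}$ by

$$
\kappa+4\sin^2(j\xi_{\rm m}/2)-j^2\Omega_{\rm m}^2-2ij\gamma\Omega_{\rm m}.
$$

If no multiplier vanishes, $\mathcal M^{-1}$ is compact on continuous periodic functions, and Schauder's theorem gives a solution.

Otherwise $\gamma=0$, and $\ker\mathcal M$ is a finite-dimensional space of trigonometric polynomials with zero mean. For small $\mu>0$, Schauder's theorem solves $(\mathcal M-\mu)P_\mu=G(P_\mu,\theta)$. The part of $P_\mu$ orthogonal to the kernel is bounded in $H^2$, uniformly in $\mu$. The kernel part $V_\mu$ obeys

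$$
-\mu\int V_\mu^2\,d\theta=\int G(P_\mu,\theta)V_\mu\,d\theta .
$$

Suppose that $V_\mu$ were unbounded as $\mu\to0$. Along a subsequence, $V_\mu/\|V_\mu\|_{L^2}\to V\ne0$, and $V$ has finitely many zeros. By dominated convergence, the right side divided by $\|V_\mu\|_{L^2}$ tends to $g\int|V|>0$. This contradicts the sign of the left side. Hence $P_\mu$ is bounded in $H^2$, and a subsequence converges uniformly to a solution, which is smooth by Eq. (5).

Let $\Lambda\ge1$ be a Lipschitz constant for Eq. (1) in first-order form. Then $\|x\|\le\delta e^{\Lambda T}$ and $\|\Phi(T,T')\|\le e^{\Lambda(T-T')}$. The force omitted from Eq. (3) has norm at most $C\|x\|^2$, so Duhamel's formula gives the following.

**Result 1.** *For every unit cell, every drive $Y>-1$ and all $\xi_{\rm m},\Omega_{\rm m},\gamma$, the chain has an exact traveling pump. For this pump, $\mathcal E(T)\le C\delta^2e^{2\Lambda T}$, with $C$ and $\Lambda$ independent of $\xi_{\rm m}$ and $\Omega_{\rm m}$.*

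This includes resonant drives and drives beyond buckling. It does not assert that the pump is unique or stable.

**Low frequency.** For long-time estimates we assume that the chain does not buckle, in the following sense.

> **(H)** The static equation $\mathsf DP^0+F(P^0,\theta)=0$ has a real periodic solution that extends holomorphically to a neighborhood of $|\mathrm{Im}\,\theta|\le\rho_0$. On this strip, $Y$, $\Delta_a$ and $\Delta_b$ are holomorphic, the two lengths are bounded away from zero, and $K^0=F_U(P^0,\theta)$ satisfies $\mathrm{Re}\,K^0\ge\omega_0^2>0$.

This covers the regime of Ref. [5]. There the pump is a periodic branch $P^{\rm qs}$ of $F(P,\theta)=0$, with a stiffness $K^{\rm qs}$ that we take to be uniformly positive as $\xi_{\rm m}\to0$. The implicit function theorem extends this branch to a fixed strip on which $\mathrm{Re}\,K^{\rm qs}\ge k>0$. Since $|2+K^{\rm qs}|\ge2+k$, a Neumann series bounds $(\mathsf D+K^{\rm qs})^{-1}$ by $1/k$ in the supremum norm on that strip. Also $\mathsf DP^{\rm qs}=O(\xi_{\rm m}^2)$ on a slightly narrower strip. The contraction principle then gives (H), with $P^0=P^{\rm qs}+O(\xi_{\rm m}^2)$. However, (H) does not require long waves, as Sec. IV shows.

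Fix $0<\rho<\rho_0$ and $0<\omega<\omega_0$, assume $0\le\gamma\le\Omega_{\rm m}$, and define

$$
\eta=e^{-\omega\rho/\Omega_{\rm m}}. \tag{6}
$$

Below, $c$ and $C$ denote positive constants. They may depend on the cell, the drive, the bounds in (H), $\rho$, $\omega$, and an integer $N$ introduced later. They do not otherwise depend on $\xi_{\rm m}$, $\Omega_{\rm m}$, $\gamma$, $\delta$ or time.

We keep only those pump harmonics whose frequencies are at most $\omega$. Let $\Pi$ project onto $|j|\le J=\lfloor\omega/\Omega_{\rm m}\rfloor$. Let $|f|_\rho$ be the largest root-mean-square value of $f$ on a line $\mathrm{Im}\,\theta=y$ with $|y|\le\rho$. On polynomials of degree $J$, consider

$$
\mathcal M_J=\Pi\big(\Omega_{\rm m}^2\partial_\theta^2-2\gamma\Omega_{\rm m}\partial_\theta+\mathsf D+K^0\big).
$$

On each line, $\Pi$ is orthogonal, $\partial_\theta$ is skew and $\mathsf D\ge0$. The real part of $\mathcal M_J$ is therefore at least $\omega_0^2-\omega^2$, and $|\mathcal M_J^{-1}f|_\rho\le C|f|_\rho$.

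Put $P^*=\Pi P^0+f$. The equation $\Pi\mathcal F(P^*)=0$ is the fixed-point problem

$$
f=f-\mathcal M_J^{-1}\Pi\mathcal F(\Pi P^0+f).
$$

We have $\mathcal F(P^0)=O(\Omega_{\rm m}^2)$, and $\Pi P^0-P^0$ is exponentially small on $|\mathrm{Im}\,\theta|\le\rho$ together with its derivatives. The right side is thus $O(\Omega_{\rm m}^2)$ at $f=0$.

On a ball $|f|_\rho\le C\Omega_{\rm m}^2$, the Cauchy–Schwarz inequality gives $\sup|f|\le\sqrt{2J+1}\,|f|_\rho=O(\Omega_{\rm m}^{3/2})$. The Lipschitz constant of the map is at most $C\sup|F_U(\Pi P^0+f,\theta)-K^0|=O(\Omega_{\rm m}^{3/2})$. For $\Omega_{\rm m}\le c$ the map is a contraction, and its fixed point is real on the real axis.

The remaining residual is $(1-\Pi)F(P^*,\theta)$, the Fourier tail of a function bounded on the strip. With $K^*=F_U(P^*,\theta)$, we obtain

$$
|\mathcal F(P^*)|\le C\eta\quad(\theta\ \text{real}),\qquad \mathrm{Re}\,K^*\ge\omega^2+\gamma^2\quad(|\mathrm{Im}\,\theta|\le\rho). \tag{7}
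$$

On the real axis, $P^*-P^0$ and $K^*-K^0$ are $O(\Omega_{\rm m}^2)$, as is each of their derivatives.

### C. Effective Linear Chain

We next bound parametric growth in Eq. (3). We use a quadratic invariant of the Lewis type [17], constructed by continuation to imaginary time. Complex time is the classical source of exponential adiabatic estimates [12,18], and defining a ground state by an imaginary-time boundary-value problem is familiar in field theory [19]. Solving that problem on a finite interval will give an exact formula for the drift of the invariant.

Consider $\ddot S+A(T)S=0$ on $\ell^2$. Assume that $A$ is symmetric, real for real $T$, and bounded and holomorphic near the strip $0\le\mathrm{Im}\,T\le L$, where

$$
\mathrm{Re}\langle u,Au\rangle\ge\omega^2\|u\|^2. \tag{8}
$$

We write $u\cdot v=\sum_nu_nv_n$, without conjugation. For real $T$ and $v\in\ell^2$, let $u_v(y)$ solve

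$$
u_v''=A(T+iy)u_v,\qquad u_v(0)=v,\qquad u_v(L)=0. \tag{9}
$$

By Eq. (8) and the Lax–Milgram theorem, the solution is unique and depends smoothly on $T$. Define operators $M$ and $E$ by $Mv=-u_v'(0)$ and $Ev=u_v'(L)$.

Integration by parts gives

$$
w\cdot Mv=\int_0^L(u_w'\cdot u_v'+u_w\cdot Au_v)\,dy,
$$

so $M$ is symmetric. When we differentiate in $T$, the terms containing $\partial_Tu$ cancel, because $\partial_Tu$ vanishes at both ends. Since $\partial_TA=-i\partial_yA$,

$$
i\,w\cdot\dot Mv=\int_0^Lu_w\cdot(\partial_yA)u_v\,dy .
$$

By Eq. (9), the integrand equals $-\partial_y(u_w'\cdot u_v'-u_w\cdot Au_v)$. Evaluating the end points gives the Riccati equation

$$
\dot Z+Z^2+A=R,\qquad Z=iM,\qquad R=-E^{\mathsf T}E. \tag{10}
$$

To estimate $R$, let $r(y)=\|u_v(y)\|$. Wherever $r>0$, Eq. (8) and $|r'|\le\|u_v'\|$ imply $r''\ge\omega^2r$. The maximum principle yields

$$
r(y)\le\|v\|\,\frac{\sinh\omega(L-y)}{\sinh\omega L}.
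$$

Equality holds at both ends, so comparing slopes there gives

$$
\|E\|\le\frac{\omega}{\sinh\omega L},\qquad \mathrm{Re}\langle v,Mv\rangle\ge\omega\coth(\omega L)\,\|v\|^2. \tag{11}
$$

For $L\ge1$, Taylor's formula on $[0,1]$ also gives $\|M\|\le2+\frac12\sup\|A\|$.

Write $Z=X+iW$ and $R=R_1+iR_2$, with all four parts real and symmetric. Then $W\ge\omega\coth\omega L$, and Eq. (10) splits into

$$
\dot X+X^2-W^2+A=R_1,\qquad \dot W+XW+WX=R_2 .
$$

For a real solution $S$, define the action

$$
I=S\cdot WS+p\cdot Wp,\qquad p=W^{-1}(\dot S-XS). \tag{12}
$$

The equation of motion becomes $\dot S=XS+Wp$ and $\frac{d}{dT}(Wp)=-XWp-(W^2+R_1)S$. On differentiating Eq. (12), all terms without $R$ cancel, leaving

$$
\dot I=S\cdot R_2S-p\cdot R_2p-2p\cdot R_1S=\mathrm{Im}\big[(S-ip)\cdot R(S-ip)\big].
$$

Thus $|\dot I|\le\|E\|^2(\|S\|^2+\|p\|^2)$, and Eq. (11) gives the following.

**Result 2.** *Under Eq. (8), every solution satisfies*

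$$
|\dot I|\le2\sigma I,\qquad \sigma=\frac{\omega}{\sinh 2\omega L}. \tag{13}
$$

*For $L\ge1$, the action is comparable to $\|S\|^2+\|\dot S\|^2$, with constants depending only on $\omega$ and $\sup\|A\|$.*

For $L<1$ the same comparison holds with constants that also depend on $L$. No small parameter has been used.

We apply this to $e^{\gamma T}S$, with $A=\mathsf D+K^*(\theta_n)-\gamma^2$ and $L=\rho/\Omega_{\rm m}$. By Eq. (7),

$$
\|\Phi(T,T')\|\le Ce^{(\sigma-\gamma)(T-T')}\quad(T\ge T'),\qquad \sigma\le C\eta^2. \tag{14}
$$

The pump occupies the whole chain, so we also need a supremum-norm estimate. Write Eq. (3) as $\dot x=\mathsf B(T)x$, with $\|\mathsf B\|_\infty\le b_0$, and set $t=|T-T'|$. The $k$th term in the iteration series for $\Phi$ has norm at most $(b_0t)^k/k!$ and couples sites at most $k$ apart.

Take $d=\lceil(eb_0+1)t\rceil$. Data of unit supremum norm located more than $d$ sites from a given mass contribute at most $\sum_{k>d}(b_0t)^k/k!\le e^{eb_0t-d}\le e^{-t}$ there. The remaining data have $\ell^2$ norm at most $\sqrt{2d+1}$. Hence

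$$
\|\Phi(T,T')\|_\infty\le C\sqrt{1+t}\,\|\Phi(T,T')\|+e^{-t}. \tag{15}
$$

### D. Small-on-Large Approximation

We now estimate the error (4) for the profile $P^*$. Choose a time scale $\tau\ge1$ with $\tau^3\eta\le c$, and let

$$
\mathbb I=[0,\tau]\ \ \text{if }\gamma<1/\tau,\qquad \mathbb I=[0,\infty)\ \ \text{if }\gamma\ge1/\tau. \tag{16}
$$

Since $\sigma\le1/(2\tau)$, Eq. (14) gives $\|\Phi(T,T')\|\le Ce^{-(T-T')/2\tau}$ on $\mathbb I$ in both cases. With Eq. (15), it follows that for $T\in\mathbb I$,

$$
\int_0^T\|\Phi(T,T')\|\,dT'\le C\tau,\qquad \int_0^T\|\Phi(T,T')\|_\infty\,dT'\le C\tau^{3/2}. \tag{17}
$$

**Pump error.** The difference $e_n=P_n(T)-P^*(\theta_n)$ starts from rest. It obeys Eq. (3) with a force bounded by $C(\eta+e_n^2)$. Its running supremum $\bar e$ therefore satisfies $\bar e\le C\tau^{3/2}(\eta+\bar e^2)$. Because $\tau^3\eta\le c$, continuity in time gives

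$$
\sup_{n,\ T\in\mathbb I}|P_n(T)-P^*(\theta_n)|\le C\tau^{3/2}\eta. \tag{18}
$$

**Signal equation.** While $\|x\|\le1$, Taylor expansion and Eq. (18) give

$$
\dot x=\mathsf Bx+\mathsf Q[x,x]+f,\qquad \|f\|\le C\big(\tau^{3/2}\eta\|x\|+\|x\|^3\big). \tag{19}
$$

Here $\mathsf Q$ is the on-site quadratic force, with coefficient $-\frac12F_{UU}(P^*,\theta_n)$. Also $(\mathsf Bx)_n=B_0(\theta_n)x_n+B_1(x_{n+1}+x_{n-1})$, where

$$
B_0=\begin{pmatrix}0&1\\-2-K^*&-2\gamma\end{pmatrix},\qquad B_1=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$

Estimating $\mathsf Q$ directly would limit us to $\tau\ll1/\delta$. In the scaling of Ref. [5], that is less than one modulation period. We therefore remove $\mathsf Q$ by a slowly varying version of Shatah's normal form [20].

**Removal of the quadratic force.** Consider bilinear maps

$$
\mathsf b[x,x']_n=\sum_{j,l}b(\theta_n;j,l)[x_{n+j},x'_{n+l}].
$$

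Each coefficient $b$ is a bilinear map $\mathbb R^2\times\mathbb R^2\to\mathbb R^2$. We require the kernel to be smooth and periodic in $\theta$, with every $\theta$-derivative decaying faster than any power of $|j|+|l|$. Such a map is bounded on $\ell^2$ by $\sum_{j,l}\sup_\theta|b|$, and $\mathsf Q$ belongs to this class.

Define $\mathcal H\mathsf b=\partial_T\mathsf b+\mathsf b[\mathsf B\cdot,\cdot]+\mathsf b[\cdot,\mathsf B\cdot]-\mathsf B\mathsf b$. Its kernel, with unshifted arguments suppressed, is

$$
\begin{aligned}
\mathcal Hb={}&-\Omega_{\rm m}\partial_\theta b+b[B_0(\theta+j\xi_{\rm m})\cdot,\cdot]+b[\cdot,B_0(\theta+l\xi_{\rm m})\cdot]-B_0(\theta)b\\
&+\sum_\pm\Big\{b(\theta;j\pm1,l)[B_1\cdot,\cdot]+b(\theta;j,l\pm1)[\cdot,B_1\cdot]-B_1b(\theta\pm\xi_{\rm m};j\mp1,l\mp1)\Big\}.
\end{aligned}
$$

Let $\mathcal H_0$ be this expression with the explicit $\xi_{\rm m}$, $\Omega_{\rm m}$ and $\gamma$ set to zero and $K^*$ held fixed. Put $\varepsilon=|\xi_{\rm m}|+\Omega_{\rm m}$. By the mean value theorem, $\mathcal H=\mathcal H_0+\varepsilon\mathcal H_1$. The operator $\mathcal H_1$ is uniformly bounded on our class, at the cost of one derivative and one power of $|j|+|l|$.

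A Fourier transform in $(j,l)$ turns $\mathcal H_0$ into the $8\times8$ matrix

$$
\hat b\mapsto\hat b[B(q_1)\cdot,\cdot]+\hat b[\cdot,B(q_2)\cdot]-B(q_3)\hat b,\qquad q_3=q_1+q_2,
$$

where $B(q)=B_0|_{\gamma=0}+2B_1\cos q$. Its eigenvalues are $i(\pm w_1\pm w_2\pm w_3)$, with $w_k^2=K^*(\theta)+a_k^2$ and $a_k=2|\sin(q_k/2)|$.

Each $a_k$ is at most the sum of the other two. Minkowski's inequality therefore gives

$$
w_1+w_2\ge\sqrt{4K^*+(a_1+a_2)^2}\ge\sqrt{3K^*+w_3^2},
$$

and likewise for permutations. Since $K^*\ge\omega^2$, the eigenvalues are bounded away from zero. The inverse matrix is uniformly smooth in $(\theta,q_1,q_2)$, so $\mathcal H_0^{-1}$ is uniformly bounded on our class.

For any fixed integer $N\ge0$, set

$$
\mathsf b=\sum_{k=0}^{N-1}(-\varepsilon\mathcal H_0^{-1}\mathcal H_1)^k\,\mathcal H_0^{-1}\mathsf Q,
$$

with $\mathsf b=0$ when $N=0$. The sum telescopes, giving $\mathsf Q-\mathcal H\mathsf b=(-\varepsilon\mathcal H_1\mathcal H_0^{-1})^N\mathsf Q=O(\varepsilon^N)$. By Eq. (19), the variable $\tilde x=x-\mathsf b[x,x]$ obeys

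$$
\dot{\tilde x}-\mathsf B\tilde x=(\mathsf Q-\mathcal H\mathsf b)[x,x]+f-\mathsf b[\mathsf Q[x,x]+f,\,x]-\mathsf b[x,\,\mathsf Q[x,x]+f].
$$

**Signal error.** Let $\bar x$ be the running supremum of $\|x\|$. Duhamel's formula and Eq. (17) give

$$
\mathcal E\le C\big[\delta^2+\bar x^2+\tau(\varepsilon^N\bar x^2+\bar x^3)+\tau^{5/2}\eta\,\bar x\big].
$$

Moreover, $\|x\|\le C\delta+\mathcal E$. If $\tau\delta(\delta+\varepsilon^N)\le c$, continuity in time yields $\bar x\le C\delta$ throughout $\mathbb I$. We have proved our main result.

**Result 3.** *Assume (H), and fix $\rho<\rho_0$, $\omega<\omega_0$ and $N\ge0$. There are $c,C>0$ with the following property. If*

$$
0\le\gamma\le\Omega_{\rm m}\le c,\qquad \tau\ge1,\qquad \tau^3\eta\le c,\qquad \tau\delta(\delta+\varepsilon^N)\le c,
$$

*then the pump obeys Eq. (18), and the linear chain with stiffness $K^*$ has relative error*

$$
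\frac{\mathcal E(T)}{\delta}\le C\big[\delta+\tau\delta(\delta+\varepsilon^N)+\tau^{5/2}\eta\big],\qquad T\in\mathbb I. \tag{20}
$$

This has four consequences.

1. **Pump lifetime.** Without damping, the finite-amplitude pump stays within $C\eta^{1/2}$ of a traveling wave for a time of order $\exp(\omega\rho/3\Omega_{\rm m})$.
2. **Any wavelength.** With $N=0$, the signal is described accurately for $T\ll\min(1/\delta,\eta^{-1/3})$, even if $\xi_{\rm m}$ is of order one.
3. **Long waves.** If $\varepsilon$ is small and $\delta\ge\varepsilon^N$, the description is accurate for $T\ll1/\delta^2$.
4. **All times.** If $(\eta/c)^{1/3}\le\gamma\le\Omega_{\rm m}$, we may take $\tau=1/\gamma$. For $\delta(\delta+\varepsilon^N)\le c\gamma$, Eq. (20) then holds for every $T\ge0$.

We also recover the model of Ref. [5], now with an error bound. In its regime $K^*-K^{\rm qs}=O(\varepsilon^2)$. By Duhamel's formula and Eq. (17), using $K^{\rm qs}$ adds a relative error of at most $C\tau\varepsilon^2$, provided that $\tau\varepsilon^2\le c$. With the original scaling $\delta=\varepsilon$, the total is $O(\varepsilon+\varepsilon^2\tau)$. For smaller signals, using $K^*$ removes the restriction $\tau\ll\varepsilon^{-2}$.

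## III. Non-reciprocal Traveling Waves

### A. Periodic Traveling Wave Solutions

Non-reciprocity is usually diagnosed from Bloch solutions of the undamped linear chain [2,5],

$$
S_n=e^{i(\xi n-\Omega T)}\sum_j\hat S_je^{ij\theta_n},\qquad \xi\ \text{real}. \tag{21}
$$

Such a solution is bounded in $n$. Over one modulation period, its supremum norm is multiplied by $\exp(2\pi\,\mathrm{Im}\,\Omega/\Omega_{\rm m})$.

Let $K$ be any real periodic profile that is holomorphic near $|\mathrm{Im}\,\theta|\le\rho$ and has $\mathrm{Re}\,K\ge\omega^2$ there. Applying Eqs. (13) and (15) in both time directions gives

$$
|\mathrm{Im}\,\Omega|\le\frac{\omega}{\sinh(2\omega\rho/\Omega_{\rm m})} \tag{22}
$$

for all $\xi$, $\xi_{\rm m}$ and $\Omega_{\rm m}$. This bound applies to the full Bloch problem, with no truncation of the harmonics.

Equation (20) also carries non-reciprocity over to the nonlinear system. If exchanging source and receiver changes a linear impulse response by more than twice the right side of Eq. (20), the two nonlinear responses must differ as well.

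### B. Optimality of the Exponent

To test Eq. (22), we construct a profile that nearly attains it. Fix $\xi_{\rm m}$, $\omega$, $\rho$ and a small $h>0$. The integers $j$ for which $j\xi_{\rm m}$ lies within $\sqrt h$ of $2\pi\mathbb Z$ occur with bounded gaps. For small $\Omega_{\rm m}$, we may thus choose $j>0$ such that

$$
j\xi_{\rm m}\equiv2\chi\ (\mathrm{mod}\ 2\pi),\qquad |2\chi|\le\sqrt h,\qquad \nu=\tfrac12j\Omega_{\rm m},\qquad \omega^2+2h\le\nu^2\le\omega^2+3h.
$$

Take

$$
K=\bar K+2a\cos j\theta,\qquad \bar K=\nu^2-4\sin^2(\chi/2),\qquad a=\frac{h}{2\cosh j\rho}.
$$

Then $\bar K\ge\omega^2+h$, so $\mathrm{Re}\,K\ge\omega^2$ on the strip.

We seek $S_n=e^{\zeta T}\sum_{l\ \rm odd}s_le^{il(\chi n-\nu T)}$ with real $\zeta$, which is of the form (21). Substitution gives

$$
d_ls_l+a(s_{l-2}+s_{l+2})=0,\qquad d_l=(\zeta-il\nu)^2+\bar K+4\sin^2(l\chi/2).
$$

Here $d_{-l}=\overline{d_l}$ and $d_1=\zeta^2-2i\nu\zeta$. Since $|\sin(l\chi/2)|\le|l\sin(\chi/2)|$, we also have $\mathrm{Re}\,d_l\le\zeta^2-(l^2-1)\bar K$.

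For small $a$ and $\zeta$, the equations with $|l|\ge3$ are therefore diagonally dominant and have unique decaying solutions. These give $s_3=-a\,r(\zeta)s_1$ and $s_{-3}=-a\,\overline{r(\zeta)}s_{-1}$, with $r$ continuous and uniformly bounded. The two remaining equations have a nonzero solution when

$$
|\zeta^2-2i\nu\zeta-a^2r(\zeta)|=a.
$$

The left side is $a/2+O(a^2)$ at $\zeta=a/(4\nu)$ and $2a+O(a^2)$ at $\zeta=a/\nu$. Hence there is a root with

$$
\zeta\ge\frac{a}{4\nu}\ge\frac{h}{8\nu}e^{-2\nu\rho/\Omega_{\rm m}}.
$$

Letting $\Omega_{\rm m}\to0$ and then $h\to0$, and combining with Eq. (22), we obtain the following.

**Result 4.** *Fix $\xi_{\rm m}$, $\omega$ and $\rho$. Let $\Gamma$ be the supremum of $\mathrm{Im}\,\Omega$ over all Bloch solutions and all profiles admitted in Eq. (22). Then*

$$
\lim_{\Omega_{\rm m}\to0}\Omega_{\rm m}\ln\Gamma=-2\omega\rho .
$$

Slowness alone therefore does not guarantee stability, and no larger exponent holds for this class of profiles.

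## IV. Worked Example

We now take the parameters of Ref. [5]: $\alpha=\beta=\kappa_a=\kappa_b=1$, $\lambda_a=\lambda_b=\sqrt2$ and $Y=0.2\cos\theta$. Then $F=2U-G$, with

$$
G(0,\theta)=\sqrt2\big[(1+z_a^2)^{-1/2}-(1+z_b^2)^{-1/2}\big],\qquad G_U=\sqrt2\big(z_a^2/\Delta_a^3+z_b^2/\Delta_b^3\big).
$$

If the arguments of $u$ and $z$ differ by at most $\psi<\pi/2$, then $|u^2+z^2|\ge(|u|^2+|z|^2)\cos\psi$. The maxima of $t/(1+t^2)^{3/2}$ and $t^2/(1+t^2)^{3/2}$ over $t>0$ both equal $c_*=2/(3\sqrt3)$. For $|U|\le p<1$, we also have $|1+U|^{-1}+|1-U|^{-1}\le2/(1-p^2)$. Consequently,

$$
|G_U|\le\frac{2\sqrt2\,c_*}{(1-p^2)\cos^{3/2}\psi},\qquad \psi=\max|\arg z_{a,b}|+\arcsin p. \tag{23}
$$

First let $\xi_{\rm m}=\pi/5$ and $|\mathrm{Im}\,\theta|\le1$. Then

$$
|\tan\arg z_{a,b}|\le\frac{0.2\sinh1}{\sqrt{1-0.04\cosh^21}}<0.25,\qquad |z_a-z_b|\le0.4\sin\frac{\pi}{10}\cosh1<0.191.
$$

It follows that $|G(0,\theta)|\le0.191\sqrt2\,c_*\cos^{-3/2}(0.25)<0.11$. With $p=0.2$, Eq. (23) gives $|G_U|<1.33$.

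The operator $(2+\mathsf D)^{-1}$ has supremum norm at most $1/2$, and $(0.11+1.33p)/2<p$. Both $P\mapsto G/2$ and $P\mapsto(2+\mathsf D)^{-1}G$ are therefore contractions on periodic holomorphic functions bounded by $p$. Their fixed points are $P^{\rm qs}$ and $P^0$, and both stiffnesses have real part at least $0.67$. In particular, (H) holds with $\rho_0=1$.

We may now use Eq. (22) with $\omega=0.8$, $\rho=1$ and the published frequency $\Omega_{\rm m}=0.1$. Every Bloch frequency of the linear chain of Ref. [5] satisfies

$$
|\mathrm{Im}\,\Omega|\le\frac{0.8}{\sinh16}<2\times10^{-7}.
$$

Over the duration $T=800$ of the simulation reported there, the action (12) of any solution of that linear chain changes by less than $0.03\%$.

Now let $\xi_{\rm m}$ be arbitrary. For real $\theta$, we have $|G(0,\theta)|\le\sqrt2(1.64^{-1/2}-2.44^{-1/2})<0.2$. With $p=0.35$, Eq. (23) gives $|G_U|<1.37$, and $(0.2+1.37p)/2<p$. These strict inequalities persist on a thin strip, uniformly in $\xi_{\rm m}$. Thus (H) holds with $\omega_0^2=0.6$, and Result 3 applies to this cell at every pump wavelength.

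## V. Conclusion

We have proved the small-on-large approximation for a geometrically nonlinear spring-mass chain and extended it beyond slow, long pump waves. An exact traveling pump exists at any speed. Below buckling, a low-frequency pump persists for an exponentially long time, and its signal obeys the error bound (20), which weak damping makes uniform in time. Parametric growth in the effective chain is limited by the explicit formula (22), whose exponent is optimal.

Several questions remain open. The frequency threshold in Result 3 has not been evaluated, so the numbers in Sec. IV certify the linear chain and hypothesis (H), not Eq. (20) at $\Omega_{\rm m}=0.1$. Result 4 concerns the worst admissible profile, and a particular cell may be more stable. We do not claim that the time scales $\eta^{-1/3}$ and $\delta^{-2}$ are optimal. Finally, Result 2 uses neither nearest-neighbor coupling nor one-dimensional geometry, so it may help in treating modulated inter-site springs and lattices in higher dimensions.
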